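\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Polynomial rates for global, but not pointwise, estimation of the angular dependence function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
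The angular dependence function describes the joint tail of asymptotically independent variables. It can be estimated one ray at a time or globally, and it has been unclear how much a global approach can gain. We show that the gain can be the difference between a logarithmic and a polynomial rate of convergence. We consider a nonparametric class of copulas, in any dimension, for which the gamma-type model of geometric extremes holds on some unknown marginal scale with a remainder of order $\rho$. The class contains the Gaussian copulas with positive correlations. A rank-based global estimator attains a polynomial rate uniformly over the class, with an exponent that tends to the optimal value $\rho/(2\rho+1)$ as the angular smoothness increases. It also estimates joint tail probabilities as small as $\exp(-n^{\theta})$ with vanishing relative error. In contrast, every estimator based on a single min-projection has at best a logarithmic rate. The main tool is a continuation result: two such copulas that nearly agree on a thin shell within the data nearly agree far beyond it.
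\end{abstract}

\noindent{\it Keywords:} Asymptotic Independence, Angular Dependence Function, Limit Sets, Minimax Rates

\section{Introduction}\label{sec:intro}

Many risk assessments require the probability that several variables, such as river flows at a set of gauges, are large together. The events of interest are often rarer than anything on record, so this probability must be extrapolated. The classical basis for extrapolation is multivariate regular variation. It gives little information when the variables are asymptotically independent, meaning that their largest values occur separately. The Gaussian copula is the standard example.

\citet{LT96} proposed a model for this case when all variables are equally extreme, and \citet{WT13} extended it to every direction. Let $X=(X_1,\dots,X_d)$ have standard exponential margins and survivor function $S(x)=\Pr(X\ge x)$. Vector inequalities are componentwise, $|x|=\sum_j|x_j|$, and $\Delta=\{w\ge0:|w|=1\}$. The model states that
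\begin{equation}\label{eq:WT}
S(uw)=L(e^u;w)\,e^{-\lambda(w)u},\qquad w\in\Delta,\quad u\to\infty,
\end{equation}
with $L(\cdot\,;w)$ slowly varying. The function $\lambda$ is the angular dependence function (ADF). For $d=2$, the coefficient of tail dependence is $\eta=1/\{2\lambda(1/2,1/2)\}$, and the level sets of $S$ are the return curves.

Equation \eqref{eq:WT} describes the tail of the min-projection $T_w=\min\{X_j/w_j:w_j>0\}$. We call an estimator of $\lambda(w)$ \emph{pointwise} if it uses only a sample of $T_w$. The Hill estimator is the usual choice, and is an instance of the structure variable approach discussed by \citet{CT94}. \citet{MWE23} asked whether global estimators, which use all directions at once, can do better. In their simulations, smoothing across rays gave modest gains, while an estimator built from the limit set of the sample cloud usually had the smallest bias. They left the theory open.

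The main obstacle is the factor $L$. For the Gaussian copula it behaves like a power of $u$. Since $n$ observations only reach levels $u=O(\log n)$, the Hill estimator then has a bias of order at least $1/\log n$. One might therefore expect logarithmic rates in any nonparametric model that contains this copula.

In this paper, we show that such rates are unavoidable for pointwise estimators but not for global ones. We assume that, after unknown increasing transformations of the margins, the density has a gamma-type tail along each ray in a cone. The tail is specified by a gauge function and $m$ further functions of the angle, all unknown and with $s$ bounded derivatives; $m=2$ for a gamma tail. The remainder has order $\rho>0$. Set
\begin{equation}\label{eq:theta}
\theta_\rho=\frac{\rho}{2\rho+1}\cdot\frac{s-m-4}{s+d}.
\end{equation}
We prove the following over this class.
\begin{enumerate}
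\item A rank-based estimator recovers the whole ADF with error at most $n^{-\theta}$, for every $\theta<\theta_\rho$, without knowledge of $\rho$. It also recovers $S(x)$ with vanishing relative error for all $|x|\le n^{\theta}$ (Theorem \ref{thm:main}).
\item No estimator has an exponent larger than $\rho/(2\rho+1)$, which is the limit of $\theta_\rho$ as $s\to\infty$ (Theorem \ref{thm:lower}).
\item No pointwise estimator converges faster than a fixed power of $1/\log n$, even if the margins are known and there is no remainder (Theorem \ref{thm:point}).
\end{enumerate}

Section \ref{sec:existing} reviews earlier work and Section \ref{sec:model} defines the model. Section \ref{sec:cont} contains the continuation result, which is the main step. The estimator is studied in Section \ref{sec:est} and the lower bounds are proved in Section \ref{sec:lower}. Section \ref{sec:disc} discusses the limitations of the results.

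\section{Existing results for ADF estimation}\label{sec:existing}

Most of the available theory concerns the diagonal ray. \citet{DDFH04} prove asymptotic normality for estimators of $\eta$, and \citet{LEV21} treat rank-based estimation of the joint tail when all variables are comparably large. Both work under second-order conditions on exponential or uniform margins. For the Gaussian copula, these conditions allow only logarithmically many exceedances. For general directions, \citet{dV16} estimates very small probabilities consistently in the sense that the ratio of their logarithms tends to one.

A second line of work uses the limit set $\{g\le1\}$ of the scaled sample cloud, where the gauge function $g$ is homogeneous of order one. \citet{NW22} show that this set determines the ADF through
\[
\lambda(w)=\min\{g(z):z\ge w\}.
\]
\citet{ST24} estimate the set semi-parametrically. \citet{WC24} model the radius given the angle by a truncated gamma distribution with rate $g$; see \citet{LG26} and \citet{MM26} for recent developments. These methods are applied after the margins have been standardised. On exponential margins, \citet{WC24} find that the gamma approximation to the Gaussian copula has relative error $O\{(\log r)^2/r\}$ at radius $r$, which is again logarithmic in $n$.

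This error is produced by the standardisation: for the squared normal scores, the gamma form is exact. We therefore treat the scale on which the model holds as unknown. Copulas defined through a radial representation on a latent scale appear in \citet{BEN10} and, parametrically, in \citet{WTDE17}. The difficulty here is that the latent scale and the gauge function are both infinite-dimensional, and a change in one can imitate a change in the other. We know of no published polynomial rate for $\lambda$, or for $\eta$, in a nonparametric class containing the Gaussian copula.

\section{A nonparametric model with latent margins}\label{sec:model}

Fix $d\ge2$ and a closed convex cone $\cK$ with non-empty interior and $\cK\setminus\{0\}\subset(0,\infty)^d$. Fix also a monic polynomial $\Pi$ of degree $m$ whose roots are real and less than one, with zero a root of multiplicity at least two. Let $\ell_1,\dots,\ell_m$ be the functions $r^\alpha(\log r)^k$, where $\alpha$ is a root of $\Pi$ and $k\ge 0$ is less than its multiplicity. The basic case is $\Pi(\zeta)=\zeta^2$, which gives $1$ and $\log r$. Finally, fix an integer $s\ge m+5$, and write $\|\cdot\|_s$ for the $W^{s,\infty}$ norm on $\cK\cap\Delta$.

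For a positive function $g$ on $\cK\setminus\{0\}$ that is homogeneous of order one, define
\[
\kappa_g(x)=\min\{g(z):z\in\cK,\ z\ge x\},\qquad x\ge0.
\]
We call $g$ \emph{admissible} if $\|g\|_s<\infty$, if $\kappa_g(e_j)=1$ for each unit vector $e_j$, and if the following holds for every $x\ge0$, $x\neq0$. The minimum is attained at a single point $z_g(x)$, this point is interior to $\cK$, and the Hessian $\nabla^2g$ there is positive semi-definite of rank $d-1$. In other words, the \emph{frontier}
\[
\cF_g=\{z_g(w)/\kappa_g(w):w\in\Delta\},
\]
which is the part of the limit set that determines the ADF, lies inside $\cK$ and has positive curvature.

By uniqueness, $z_g(x)$ is continuous in $(g,x)$, so $\cF_g$ is compact and connected. We have $\nabla g\ge0$ on $\cF_g$, and $g(z)\ge\max_jz_j$ on $\cK$. Apart from the normalisation $\kappa_g(e_j)=1$, admissibility is preserved by small $C^2$ perturbations, since the new minimisers lie near the old ones, where $g$ is strictly convex across rays.

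Let $\cG$ be a set of admissible functions that is bounded in $\|\cdot\|_s$ and closed under uniform convergence on $\cK\cap\Delta$. It is then compact in $C^{s-1}$. Fix $M\ge1$. For $\rho>0$, let $\cP_\rho$ consist of the laws of random vectors $Z\in\RR^d$ with continuous margins that satisfy the following for some $g\in\cG$ and some $b_1,\dots,b_m$ with $\|b_k\|_s\le M$.
\begin{enumerate}
\item[(A1)] On $\{z\in\cK:|z|\ge M\}$, the vector $Z$ has a density $p$ with
\[
\left|\frac{p(z)}{p^0(z)}-1\right|\le Me^{-\rho g(z)},\qquad
p^0(z)=\exp\Big\{-g(z)-\sum_{k=1}^mb_k(z/|z|)\,\ell_k(|z|)\Big\}.
\]
\item[(A2)] With $Z^+=\max(Z,0)$, we have $\Pr(Z^+\ge x,\ Z\notin\cK)\le Me^{-(1+1/M)\kappa_g(x)}$ for all $x\ge0$.
\end{enumerate}
For $m=2$, (A1) is the truncated gamma model with rate, shape and angular density all nonparametric. The remainder need not be smooth. Condition (A2) says that the cone carries the joint tail. Nothing else is assumed about the body of the distribution.

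The data are $n$ independent copies of a vector whose coordinates are unknown, strictly increasing functions of $Z_1,\dots,Z_d$. Thus $X$, $S$ and $\lambda$ refer to $Z$ transformed to exponential margins.

\begin{lemma}\label{lem:tail}
Fix $\eps>0$ and $h\in\RR$. Uniformly over $\cP_\rho$, as $|x|\to\infty$ with $x\ge0$,
\begin{enumerate}
\item[(a)] $\log\Pr(Z^+\ge x)=-\kappa_g(x)+o(|x|)$;
\item[(b)] $\Pr\{|Z-z_g(x)|>\eps|x|\mid Z^+\ge x\}\to0$;
\item[(c)] $\Pr\{Z^+\ge(1+h/|x|)x\}/\Pr(Z^+\ge x)=e^{-h\kappa_g(x)/|x|}+o(1)$.
\end{enumerate}
Moreover, equation \eqref{eq:WT} holds with $\lambda=\kappa_g$ on $\Delta$.
\end{lemma}

\begin{proof}
On $\cK$ we have $\log p(z)=-g(z)+o(|z|)$ and $g(z)\ge|z|/d$. Integrating over $z_g(x)+[0,1]^d$ gives the lower bound in (a). By uniqueness and compactness, there is $c>0$ such that $g(z)\ge\kappa_g(x)+c|x|$ whenever $z\in\cK$, $z\ge x$ and $|z-z_g(x)|>\eps|x|$. Together with (A2), this gives (a) and (b).

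For (c), use (b) to restrict the denominator to the ball of radius $\eps|x|$ about $z_g(x)$, and the numerator to the dilation of this ball by $1+h/|x|$. The dilation multiplies $p^0(z)$ by $\exp\{-hg(z)/|x|+o(1)\}$. Now let $\eps\to0$.

Let $z_j(v)$ satisfy $\Pr\{Z_j\ge z_j(v)\}=e^{-v}$. Applying (a) and (c) along $e_j$ gives $z_j(v)\sim v$ and $z_j(v+h)-z_j(v)\to h$. Hence (c) and monotonicity yield $S\{(u+h)w\}/S(uw)\to e^{-h\kappa_g(w)}$, which is \eqref{eq:WT}.
\end{proof}

All pairs of variables in the model are asymptotically independent. Indeed, $\kappa_g(e_i+e_j)=1$ would force $z_g(e_i)=z_g(e_j)$, whereas $\nabla g$ equals $e_i$ and $e_j$ at these two points. Every admissible $g$ occurs in the model for a suitable $M$, as one sees by taking a density proportional to $e^{-g}$ on $\cK$. The next example is the one that motivates the latent scale.

\begin{proposition}\label{prop:gauss}
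Let $N$ be centred Gaussian with a non-singular correlation matrix $\Sigma$ whose entries are positive, and let $Z_j=N_j|N_j|/2$. For suitable $\cK$ and $M$, the gauge function $g$ of $Z$ is admissible, (A1) holds with $p=p^0$, and (A2) holds.
\end{proposition}

\begin{proof}
Let $\Omega=\Sigma^{-1}$. On the positive orthant, $p(z)\propto e^{-g(z)}\prod_jz_j^{-1/2}$, where $g(z)=\sum_{i,j}\Omega_{ij}(z_iz_j)^{1/2}$. This gives (A1).

Minimise $y^\top\Omega y/2$ subject to $y_j\ge(2x_j)^{1/2}$ whenever $x_j>0$. The solution is unique and has the form $y=\Sigma\mu$, where $\mu\ge0$ is non-zero and vanishes off the active constraints. Its coordinates are therefore positive, with bounded ratios. Take any $\cK$ whose interior contains the closure of the directions of the points $(y_j^2/2)_j$. These points are then the $z_g(x)$, and $\kappa_g(e_j)=1$.

At $z_g(x)$, the matrix $\nabla^2g$ is congruent to $\Omega-J$, where $J=\diag(\mu_j/y_j)$. We have $\Sigma Jy=y$, and the non-zero eigenvalues of $\Sigma J$ are those of its positive block on the support of $\mu$. By the Perron--Frobenius theorem, the largest eigenvalue is one and it is simple. So $\Omega-J$ is positive semi-definite of rank $d-1$.

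By uniqueness and compactness, the infimum of $y^\top\Omega y/2$ over feasible points whose image is not in $\cK$ is at least $(1+c)\kappa_g(x)$, for some $c>0$. The $\chi^2_d$ tail of $N^\top\Omega N$ then gives (A2).
\end{proof}

\section{Continuation of the copula beyond the data}\label{sec:cont}

We first record an inequality for analytic families. It rests on the finite generation of the Bautin ideal, and inequalities of this kind are due to \citet{FN96} and \citet{FY97}, among others. We include a proof of the form that we need.

\begin{lemma}\label{lem:bautin}
Let $\HH\subset\CC$ be open and connected, let $I\subset\HH$ be a non-degenerate real interval, and let $W$ be an open neighbourhood of $\bar q\in\CC^k$. If $F$ is bounded and holomorphic on $\HH\times W$, then there is $C$ such that, for all $q$ close enough to $\bar q$,
\[
\sup_{\tau\in\HH}|F(\tau,q)|\le C\sup_{\tau\in I}|F(\tau,q)|.
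\]
\end{lemma}

\begin{proof}
The ring of holomorphic germs at $\bar q$ is Noetherian. So the ideal $\mathcal I$ generated by the germs $F(\tau,\cdot)$, $\tau\in I$, is generated by finitely many of them, say $F_1,\dots,F_l$. By Krull's intersection theorem, $\mathcal I=\bigcap_i(\mathcal I+\mathfrak m^i)$, where $\mathfrak m$ is the maximal ideal. Membership of $\mathcal I$ is thus the vanishing of a family of linear forms, each involving finitely many Taylor coefficients.

This has two consequences. First, $F(\tau,\cdot)\in\mathcal I$ for all $\tau\in\HH$, by the identity theorem. Second, the bounded holomorphic functions on $W$ with germ in $\mathcal I$ form a Banach space. This space is the union over $i$ of the closed, convex, symmetric sets of functions $h$ satisfying $|h|\le i(|F_1|+\dots+|F_l|)$ within distance $1/i$ of $\bar q$. By Baire's theorem, one of these sets contains a ball about zero. The result follows because the functions $F(\tau,\cdot)$ are uniformly bounded.
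\end{proof}

A \emph{rectangle} is a product of intervals, possibly unbounded. Let $v_n=n^{-1/2}\log n$. The next result compares two laws whose copulas cannot be told apart with $n$ observations.

\begin{proposition}\label{prop:cont}
Let $P_n,\tilde P_n\in\cP_\rho$ have leading terms $p_n^0,\tilde p_n^0$ and gauge functions $g_n\to g$, $\tilde g_n\to\tilde g$. Suppose that there are maps $\varphi_n$, acting on each coordinate as an increasing homeomorphism of $\RR$, such that
\begin{equation}\label{eq:close}
\big|P_n(A)^{1/2}-\tilde P_n\{\varphi_n(A)\}^{1/2}\big|\le2v_n\quad\text{for all rectangles }A.
\end{equation}
Let $0<\theta<\theta_\rho$. Then $\tilde g=g$, and there is an open cone $\cN\supset\cF_g$ with the following property. For every $c>0$ and large $n$, there are increasing $C^1$ functions $f_{n,j}$ on $[c\log n,\infty)$ such that $f_{n,j}(z)/z\to1$ uniformly as $n\to\infty$, the limit $\sigma_{n,j}=\lim_{z\to\infty}f_{n,j}(z)/z$ exists, $\log f_{n,j}'$ is bounded, and
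\begin{equation}\label{eq:cont}
\Big|\log p_n^0(z)-\log\Big[\tilde p_n^0\{f_n(z)\}\prod_jf_{n,j}'(z_j)\Big]\Big|\le Cn^{-\theta}|z|
\end{equation}
for all $z\in\cN$ with $\min_jz_j\ge c\log n$. Here $C$ does not depend on $n$ or $z$.
\end{proposition}

The idea is as follows. Seen in the coordinates of $P_n$, the rays of $\tilde P_n$ are the integral curves of a vector field whose $j$th component depends only on the $j$th coordinate. The gamma-type form of both densities makes this field an approximate solution of an overdetermined differential equation. Along one ray of the frontier, the equation reduces to a stable analytic system, which extends the field to infinity. Lemma \ref{lem:bautin} then shows that the error stays small along the extension.

\begin{proof}
We suppress the index $n$, and set
\[
t=\frac{\log n}{2\rho+1},\qquad\eps=1/t,\qquad\delta_0=e^{-\rho t},\qquad\delta=n^{-\theta}.
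\]
We use the coordinates $u_j=\log(z_j/t)$ for both laws, and also express $\varphi$ in them. The leading terms of the densities become $e^{-t\Psi(u)}$ and $e^{-t\tilde\Psi(u)}$. The functions $\Psi$ and $\tilde\Psi$ are locally bounded in $W^{s,\infty}$, and converge locally in $C^{m+4}$ to $\gamma(u)=g(e^u)$ and $\tilde\gamma(u)=\tilde g(e^u)$. Subscripts on $\Psi$, $\tilde\Psi$, $\gamma$ and $E$ denote partial derivatives. With $D=\sum_j\partial_j$ and $Q(\zeta)=(\zeta-1)\Pi(\zeta)$, the form of $p^0$ gives
\begin{equation}\label{eq:Q}
Q(D)\Psi=Q(D)\tilde\Psi=0,\qquad D\gamma=\gamma.
\end{equation}

\emph{Step 1: agreement on a shell.}
On compact subsets of $\{e^{u_j}<1+2\rho\}$, the marginal tail probabilities of $P_n$ are of larger order than $v_n^2$, by Lemma \ref{lem:tail}(a). By \eqref{eq:close}, they are asymptotically equal to the corresponding probabilities under $\tilde P_n$. Hence $\varphi_j$ converges locally uniformly to the identity on this range. The same comparison for a compact rectangle $A\subset\{\gamma<1+2\rho\}$ gives $\min_A\gamma=\min_A\tilde\gamma$. By homogeneity, $\tilde g=g$.

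Fix $z^0\in\cF_g$ and let $u^0=\log z^0$ and $\Lambda=\diag\{\gamma_j(u^0)\}$. Then $\Lambda$ is positive semi-definite with trace one, and
\[
H:=\nabla^2\gamma(u^0)=\diag(z^0)\nabla^2g(z^0)\diag(z^0)+\Lambda.
\]
The first term is positive semi-definite with kernel spanned by $\one=(1,\dots,1)$, so $H$ is positive definite. Each row of the first term sums to zero and has a positive diagonal entry. So for each $i$ there is $i'\ne i$ with $\gamma_{ii'}(u^0)\neq0$.

Let $U_k=u^0+[-ka,ka]^d$ and $U=U_1$. By compactness, we may take $a>0$ independent of $z^0$ and so small that $U$ lies inside the cone, and that $\gamma<1+2\rho$ and $\gamma_{ii'}\neq0$ on $U$ for suitable indices $i'$. Below, $B$ denotes a bound of the form $e^{Cat}$, valid for large $n$. The constant $C$ may increase from line to line, but does not depend on $a$ or $z^0$.

Let $\nu$ and $\tilde\nu$ be the probability measures on $U$ and $\varphi(U)$ with densities proportional to $e^{-t\Psi}$ and $e^{-t\tilde\Psi}$. On these sets, $\Psi$ and $\tilde\Psi$ equal $1+O(a)$. Since $v_n=\delta_0e^{-t/2}\log n$, (A1) and \eqref{eq:close} give
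\[
|\nu(A)-\tilde\nu\{\varphi(A)\}|\le B\delta_0\quad\text{for all rectangles }A\subset U.
\]
The logarithm of the ratio of the two normalising constants is also at most $B\delta_0$ in absolute value.

Let $\psi_j$ be the increasing map that carries the $j$th margin of $\nu$ to that of $\tilde\nu$. The marginal densities lie between $1/B$ and $B$, and their first $s$ derivatives are bounded by $B$. Therefore $|\psi_j-\varphi_j|\le B\delta_0$, $\psi_j'\ge1/B$, and the first $s+1$ derivatives of $\psi_j$ are bounded by $B$.

Consider the difference between the density of $\nu$ and that of the pull-back of $\tilde\nu$ by $\psi$. Its first $s$ derivatives are bounded by $B$, and its integral over any rectangle is bounded by $B\delta_0$. On a cube of side $h$, compare it with its Taylor polynomial of degree $s-1$. By equivalence of norms on polynomials, its derivatives of order $k<s$ are at most $Bh^{-k}(\delta_0h^{-d}+h^s)$. Taking $h=\delta_0^{1/(s+d)}$ and passing to logarithms, we obtain
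\begin{equation}\label{eq:E}
E:=\tilde\Psi\circ\psi-\eps\sum_j\log\psi_j'-\Psi,\qquad\|E\|_{C^{m+4}(U)}\le Bn^{-\theta_\rho}.
\end{equation}
We now fix $a$ so small that $Bn^{-\theta_\rho}\le\delta$, both here and in \eqref{eq:R} below.

\emph{Step 2: the vector field.}
Applying $\partial_i\partial_{i'}$ to the definition of $E$ gives
\[
\tilde\Psi_{ii'}\{\psi(u)\}\,\psi_i'(u_i)\,\psi_{i'}'(u_{i'})=\Psi_{ii'}(u)+E_{ii'}(u).
\]
Since $\psi$ tends uniformly to the identity, the mean value theorem provides points $u_{i'}$ with $\psi_{i'}'(u_{i'})\to1$. Freeze $u_{i'}$ at such points, and freeze the other coordinates except $u_i$. The identity shows that $\psi_i'\to1$ uniformly and then, by induction on the order, in $C^{m+2}$.

Put $\xi_j=1/\psi_j'-1$, so that $\xi_j\to0$ in $C^{m+2}$, and let $D_\xi=\sum_j\{1+\xi_j(u_j)\}\partial_j$. For any function $F$ we have $D_\xi(F\circ\psi)=(DF)\circ\psi$. Hence \eqref{eq:Q} and \eqref{eq:E} give
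\begin{equation}\label{eq:R}
\cR[\xi]:=Q(D_\xi)\Big\{\Psi-\eps\sum_j\log(1+\xi_j)\Big\}=-Q(D_\xi)E,\qquad\|\cR[\xi]\|_{C^3(U)}\le\delta.
\end{equation}
The operator $\cR$ does not involve $\tilde\Psi$. By \eqref{eq:Q},
\begin{equation}\label{eq:split}
\cR[\xi]=\{Q(D_\xi)-Q(D)\}\Psi-\eps\sum_jQ\{(1+\xi_j)\partial_j\}\log(1+\xi_j).
\end{equation}
The first term is linear in the derivatives of $\Psi$ up to order $m+1$. It is a polynomial without constant term in the $\xi_j^{(k)}$, $k\le m$, and derivatives of order $m$ enter it only through $\sum_j(1+\xi_j)^m\xi_j^{(m)}\Psi_j$. The second term is a sum of functions of one coordinate, involving derivatives of $\xi$ up to order $m+1$.

We also need the part of $Q(D_\xi)\gamma$ that is linear in $\xi$. Since $D\gamma=\gamma$, the linear part of $D_\xi^k\gamma$ is $(1+D+\dots+D^{k-1})\sum_j\xi_j\gamma_j$. As $Q(1)=0$ and $D\gamma_j=\gamma_j$, the linear part of $Q(D_\xi)\gamma$ is
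\begin{equation}\label{eq:lin}
\Pi(D)\sum_j\xi_j\gamma_j=\sum_j\gamma_j\,\Pi(\partial_j+1)\xi_j.
\end{equation}

\emph{Step 3: a stable system along a ray.}
By \eqref{eq:Q}, for every multi-index $\alpha$ of order at most $m+4$,
\begin{equation}\label{eq:coef}
e^{-\tau}\partial^\alpha\Psi(u+\tau\one)=q_{\alpha0}(u)+\sum_{k=1}^mq_{\alpha k}(u)\,e^{-\tau}\ell_k(e^\tau).
\end{equation}
Here $q_{\alpha0}\to\partial^\alpha\gamma$ and $q_{\alpha k}\to0$ for $k\ge1$, uniformly on $U$. Let $q$ be the finite vector formed by $\eps$ and these coefficients at $u^0$, and let $\bar q$ be its limit. The functions $e^{-\tau}$ and $e^{-\tau}\ell_k(e^\tau)$ are bounded and holomorphic on the half-strip
\[
\HH=\{\tau\in\CC:\re\tau>-\tau_0,\ |\operatorname{Im}\tau|<1\}.
\]
What follows holds for every fixed $\tau_0$ once $n$ is large, so we may shrink $\HH$ slightly whenever we use Cauchy's estimates or shift $\tau$.

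Let $y(\tau)$ have entries $y_{j,k}(\tau)=\xi_j^{(k)}(u_j^0+\tau)$, for $j\le d$ and $0\le k\le m+1$. In $\partial_i^2\partial_{i'}\cR[\xi]$, the second term of \eqref{eq:split} disappears, and the only derivative of $\xi$ of order $m+2$ occurs in $(1+\xi_i)^m\xi_i^{(m+2)}\Psi_{ii'}$. On the line $u^0+\tau\one$, we can therefore use \eqref{eq:R} to solve for $\xi_i^{(m+2)}$, with error $O(\delta)$. This gives the first of the two relations
\begin{equation}\label{eq:sys}
y'=V(\tau,y,q)+O(\delta),\qquad W(\tau,y,q)=O(\delta),\qquad|\tau|\le a.
\end{equation}
In the second, $W_i$ is $e^{-\tau}\partial_i\cR[\xi]$ on the same line, with $\xi_i^{(m+2)}$ replaced by the expression just found.

By \eqref{eq:split} and \eqref{eq:coef}, $V$ and $W$ are bounded and holomorphic for $\tau\in\HH$ and $(y,q)$ near $(0,\bar q)$, and they vanish at $y=0$. As $(y,q)\to(0,\bar q)$, their Jacobians in $y$ tend to constant matrices $A_0$ and $A_1$, uniformly in $\tau$.

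Consider an eigenvector of $A_0$ with eigenvalue $\zeta$, where $\re\zeta\ge0$. Since $V_{j,k}=y_{j,k+1}$ for $k\le m$, it has entries $\zeta^kh_j$ for some non-zero $h\in\CC^d$. Differentiating \eqref{eq:lin} shows that its image under $A_1$ is
\[
\Pi(\zeta+1)\,(\zeta\Lambda+H)h.
\]
This is non-zero, because the roots of $\Pi$ are less than one and $\re\{h^*(\zeta\Lambda+H)h\}>0$. So no such eigenvector lies in the kernel of $A_1$. The detectability criterion of \citet{H70} states that, in this situation, there is a real matrix $\Gamma$ for which all eigenvalues of $A_0+\Gamma A_1$ have negative real part.

Let $y^*$ be the exact solution of
\[
(y^*)'=(V+\Gamma W)(\tau,y^*,q),\qquad y^*(0)=y(0).
\]
Use a quadratic Lyapunov function for increasing $\re\tau$, and Gronwall's inequality on bounded vertical and backward segments. This shows that $y^*$ is holomorphic in $\tau\in\HH$ and in the parameters $(y(0),q)$ on a complex neighbourhood of $(0,\bar q)$, with
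\begin{equation}\label{eq:decay}
|y^*(\tau)|\le C|y(0)|\,e^{-c_1\re\tau}
\end{equation}
for some $c_1\in(0,1)$. By \eqref{eq:sys} and Gronwall's inequality, $y^*=y+O(\delta)$ on $[-a,a]$.

Define $\xi_j^*(u_j^0+\tau)=y_{j,0}^*(\tau)$. For $k\le m$, the function $(y^*_{j,k})'-y^*_{j,k+1}$ is a component of $\Gamma W(\tau,y^*,q)$, so it is $O(\delta)$ on $[-a,a]$. By Lemma \ref{lem:bautin} it is $O(\delta)$ on $\HH$, and by Cauchy's estimates so are its derivatives. It follows that $\xi^*-\xi=O(\delta)$ in $C^{m+1}$ on $U$. In particular, $\cR[\xi^*]=O(\delta)$ on $U$.

\emph{Step 4: continuation along nearby rays.}
For $u\in U_{1/2}$, consider
\[
\tau\mapsto e^{(c_1-1)\tau}\,\cR[\xi^*](u+\tau\one).
\]
It depends on $n$ and $u$ only through finitely many parameters: $y(0)$, $q$, $u$ and the coefficients $q_{\alpha k}(u)$. Treat these as independent variables. By \eqref{eq:split}, \eqref{eq:coef} and \eqref{eq:decay}, the function is bounded and holomorphic in $\tau\in\HH$ and in the parameters, near their limiting values. For the actual parameters, it is $O(\delta)$ on $[0,a/2]$. Lemma \ref{lem:bautin} and the compactness of $U_{1/2}$ give
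\begin{equation}\label{eq:Rstar}
\cR[\xi^*](u+\tau\one)=O\{\delta e^{(1-c_1)\tau}\},\qquad u\in U_{1/2},\quad\tau>-\tau_0.
\end{equation}

Set
\[
\psi_j^*(u_j)=\psi_j(u_j^0)+\int_{u_j^0}^{u_j}\frac{dv}{1+\xi_j^*(v)}.
\]
By \eqref{eq:decay}, $\psi_j^*(u_j)-u_j$ is bounded and holomorphic in $u_j-u_j^0\in\HH$ and in the parameters, which now include $\psi_j(u_j^0)$. It has a limit as $u_j\to\infty$, and it tends uniformly to zero as $n\to\infty$. Also, $\psi^*-\psi=O(\delta)$ in $C^1$ on $U$.

Define $E^*$ as in \eqref{eq:E}, with $\psi^*$ in place of $\psi$. Then $E^*=O(\delta)$ on $U$, and $Q(D_{\xi^*})E^*=-\cR[\xi^*]$. The integral curves of $D_{\xi^*}$ are the preimages under $\psi^*$ of lines parallel to $\one$, so they stay within $o(1)$ of such lines. Along a curve starting in $U_{1/3}$, the function $E^*$ thus solves a linear equation with constant coefficients and characteristic polynomial $Q$. The forcing term is bounded by \eqref{eq:Rstar}, and the solution is $O(\delta)$ on $[0,a/2]$. Since the largest root of $Q$ is the simple root $1$, variation of constants yields
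\begin{equation}\label{eq:Estar}
E^*(u+\tau\one)=O(\delta e^\tau),\qquad u\in U_{1/4},\quad\tau>-\tau_0.
\end{equation}

\emph{Step 5: gluing.}
Cover $\log\cF_g$ by the interiors of finitely many cubes $U_{1/4}$ with centres on this set, and let $\cN$ be the open cone that they generate. If two cubes overlap, the two maps $\psi_j^*$ are both within $O(\delta)$ of $\varphi_j$ on a fixed interval. Apply Lemma \ref{lem:bautin} to their difference, using the parameters of both cubes. It shows that the two maps differ by $O(\delta)$ in $C^1$ on $(-\tau_0,\infty)$.

As $\cF_g$ is connected, the same is true for any two of the cubes. Such a change in $\psi^*$ alters $E^*(u+\tau\one)$ by $O(\delta e^\tau)$. So \eqref{eq:Estar} holds for all the cubes with a single map $\psi^*$. Put $f_{n,j}(z)=t\exp[\psi_j^*\{\log(z/t)\}]$. The left-hand side of \eqref{eq:cont} then equals $t|E^*|$, and $te^\tau$ is of the same order as $|z|$.
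\end{proof}

\begin{remark}
Proposition \ref{prop:cont} does not say that the latent scale is identified. The maps $f_n$ may differ from the identity by a shift, for example, and the functions $b_k$ then differ too. The ADF and the joint tail of the copula are unaffected by this ambiguity.
\end{remark}

\section{A global estimator for the ADF}\label{sec:est}

Our estimator is of minimum distance type. Call a law $\tilde P$ \emph{compatible} with the data if there are $n$ points in $\RR^d$, with the same coordinatewise ranks as the data, whose empirical measure $\mathbb P_n$ satisfies
\[
\big|\mathbb P_n(A)^{1/2}-\tilde P(A)^{1/2}\big|\le v_n\quad\text{for all rectangles }A.
\]
Let $\hat\rho$ be the largest element of $\{1/n,2/n,\dots,n\}$ for which $\cP_{\hat\rho}$ contains a compatible law, and let $\hat P$ be any such law. If there is none, choose $\hat P\in\cP_1$ arbitrarily. Let $\hat\lambda$ be the ADF of $\hat P$, and let $\hat S$ be its survivor function on exponential margins.

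These estimators depend only on the ranks, and no threshold has to be selected. Since $\hat\lambda$ is the ADF of a distribution, it satisfies all the shape constraints of \citet{MWE23}.

\begin{theorem}\label{thm:main}
Let $\rho>0$ and $0<\theta<\theta_\rho$, with $\theta_\rho$ as in \eqref{eq:theta}. For every $\eps>0$, as $n\to\infty$,
\[
\inf_{P\in\cP_\rho}\Pr\left\{\sup_{w\in\Delta}|\hat\lambda(w)-\lambda(w)|\le n^{-\theta}\ \text{ and }\sup_{x\ge0,\ |x|\le n^\theta}\left|\frac{\hat S(x)}{S(x)}-1\right|\le\eps\right\}\to1.
\]
\end{theorem}

\begin{proof}
We use the relative deviation inequalities of Vapnik and Chervonenkis \citep[Theorem 5.1]{BBL05}. Suppose that a class of sets picks out at most $k$ subsets from any $2n$ points. Then each of $(P-\mathbb P_n)/P^{1/2}$ and $(\mathbb P_n-P)/\mathbb P_n^{1/2}$ is at most $2\{\log(4k/\alpha)/n\}^{1/2}$, uniformly over the class, with probability at least $1-\alpha$. For rectangles, $k\le(2n+1)^{2d}$. Taking $\alpha=1/n$ and the latent sample as the $n$ points, we find that the true law is compatible with probability at least $1-2/n$, for large $n$.

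On this event $\hat\rho\ge\rho-1/n$. Choose $\rho'<\rho$ and $\theta'$ with $\theta<\theta'<\theta_{\rho'}$. For large $n$, both $P$ and $\hat P$ belong to $\cP_{\rho'}$. Their two point sets have the same ranks, so a coordinatewise increasing homeomorphism maps one to the other, and \eqref{eq:close} holds. By compactness of $\cG$, it suffices to prove the two bounds along sequences $P_n,\tilde P_n$ as in Proposition \ref{prop:cont}, applied with $\rho'$ and $\theta'$.

\emph{The ADF.}
Divide \eqref{eq:cont} by $|z|$ and let $z\to\infty$ along a ray. With componentwise products,
\[
|g_n(z)-\tilde g_n(\sigma_nz)|\le Cn^{-\theta'}|z|,\qquad z\in\cN,
\]
where $\sigma_n\to\one$. For large $n$ and all $w\in\Delta$, the points $z_{g_n}(w)$ and $z_{\tilde g_n}(\sigma_nw)/\sigma_n$ lie in $\cN$. Therefore
\[
\kappa_{g_n}(w)=\kappa_{\tilde g_n}(\sigma_nw)+O(n^{-\theta'})
\]
uniformly in $w$. Taking $w=e_j$ gives $\sigma_{n,j}=1+O(n^{-\theta'})$. As $\kappa_{\tilde g_n}$ is monotone and homogeneous, we conclude that $\kappa_{g_n}-\kappa_{\tilde g_n}=O(n^{-\theta'})$ on $\Delta$.

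\emph{The survivor function.}
Write $S$ and $\tilde S$ for the two survivor functions. By \eqref{eq:close}, the copulas differ uniformly by $O(v_n)$. For a small enough $c>0$, Lemma \ref{lem:tail} gives $S(x)\ge n^{-1/3}$ whenever $|x|\le c\log n$. This settles that range.

Now let $x=x_n$ satisfy $c\log n\le|x|\le n^\theta$, and put $J=\{j:x_j\ge c_0|x|\}$ for a small constant $c_0$. Let $z_j$ and $\tilde z_j$ be the $j$th marginal quantiles with exceedance probability $e^{-x_j}$ under the two laws. For $j\in J$, both are asymptotic to $x_j$. The coordinates of a point in $\cK$ are comparable to each other. So Lemma \ref{lem:tail}(b) shows that, for small $c_0$, the constraints outside $J$ can be dropped:
\[
S(x)\sim P_n(Z_j\ge z_j,\ j\in J),\qquad\tilde S(x)\sim\tilde P_n(Z_j\ge\tilde z_j,\ j\in J).
\]

For any non-empty $I\subset J$, we claim that
\begin{equation}\label{eq:transfer}
P_n(Z_j\ge z_j,\ j\in I)\sim\tilde P_n\{Z_j\ge f_{n,j}(z_j),\ j\in I\}.
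\end{equation}
Indeed, by Lemma \ref{lem:tail}(b), the left-hand event can be restricted to a ball in $\cN$ whose radius is a small multiple of $|x|$. The right-hand event can be restricted to the image of this ball under $f_n$, because $f_{n,j}(z)/z\to1$ and the gauge functions have the same limit. On the ball, the right-hand side of \eqref{eq:cont} and the remainders in (A1) tend to zero, which proves the claim.

Taking $I=\{j\}$ in \eqref{eq:transfer} and applying Lemma \ref{lem:tail}(c) gives $f_{n,j}(z_j)-\tilde z_j\to0$. Taking $I=J$ and applying Lemma \ref{lem:tail}(c) again, with arbitrarily small $h$ of either sign, gives $S(x)\sim\tilde S(x)$.
\end{proof}

\begin{remark}
Since $-\log S(x)$ is of order $|x|$, the second statement covers return curves, on exponential margins, down to probabilities $\exp(-n^\theta)$. For a Gaussian copula in the class, $\rho$ is arbitrary. The rate is then close to $n^{-1/2}$ when $s$ is large, although the estimator does not assume a Gaussian form.
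\end{remark}

\section{Lower bounds for global and pointwise estimators}\label{sec:lower}

Throughout this section, $P$ is the law in Proposition \ref{prop:gauss}, with gauge function $g$. We suppose that $\cG$ contains all admissible functions in some $\|\cdot\|_s$-neighbourhood of $g$, and that $M$ is sufficiently large. We fix a ray $w$ with $\lambda(w)>\max_jw_j$; the diagonal is one such ray.

Write the solution for $x=w$ in the proof of Proposition \ref{prop:gauss} as $\Sigma\mu$. If $\mu_j$ were the only positive entry of $\mu$, we would have $\lambda(w)=w_j$. So $\mu$ has at least two positive entries, and the direction of $z_g(w)$ differs from that of every $z_g(e_j)$.

Both proofs use the two-point method. Suppose that the total variation distance between the distributions of two samples tends to zero, while the values of $\lambda(w)$ differ by more than $2r_n$. Then any estimator errs by more than $r_n$ with probability at least $1/2-o(1)$ under one of the two laws.

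\subsection{All estimators}

The first bound adapts the univariate argument of \citet{HW84}.

\begin{theorem}\label{thm:lower}
If $\theta>\rho/(2\rho+1)$, then every estimator $\check\lambda$ of $\lambda(w)$ satisfies
\[
\liminf_{n\to\infty}\sup_{\cP_\rho}\Pr\{|\check\lambda-\lambda(w)|>n^{-\theta}\}\ge1/2,
\]
even if it is given the latent sample.
\end{theorem}

\begin{proof}
Take $\rho/(2\rho+1)<\theta'<\theta$, and put $t=\theta'\rho^{-1}\log n$ and $\eps=e^{-\rho t}/t$. Let $h$ be a smooth function of the direction, with values in $[0,1]$ and support inside $\cK$, equal to one near $z_g(w)$ and to zero near each $z_g(e_j)$. Under $P$, given a direction in $\cK$, the variable $G=g(Z)$ is gamma with shape $d/2$. Obtain $\tilde P$ by multiplying the density on $\{z\in\cK:g(z)\ge t\}$ by
\[
\exp[-\eps h(z)\{g(z)-t\}]/c(z),\qquad c(z)=\mathbb E\big[e^{-\eps h(z)(G-t)}\mid G\ge t\big]=1+O(\eps).
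\]
The new gauge function $(1+\eps h)g$ belongs to $\cG$ for large $n$, and $\tilde\lambda(w)=(1+\eps)\lambda(w)$. The coefficient of the constant function in (A1) changes by $\log c-\eps th$, which tends to zero in $\|\cdot\|_s$.

The remainder in (A1) is zero on $\{g\ge t\}$. On $\{g<t\}$ it is $O\{\eps(1+t-g)\}=o\{e^{-\rho(1+\eps)g}\}$. Nothing changes outside $\cK$, so (A2) persists for large $M$. Thus $\tilde P\in\cP_\rho$. Finally, the $\chi^2$ divergence of $\tilde P$ from $P$ is $O(\eps^2t^{d/2}e^{-t})=o(1/n)$, while $\eps n^\theta\to\infty$.
\end{proof}

\begin{remark}
Suppose that $g$ and the $b_k$ are given bounds on their derivatives of every order, large enough to contain these alternatives. The proof of Theorem \ref{thm:main} then applies with every $s$. For this infinitely smooth class, the minimax exponent is therefore exactly $\rho/(2\rho+1)$ in every dimension. This is the exponent for a univariate tail index.
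\end{remark}

\subsection{Pointwise estimators}

\begin{theorem}\label{thm:point}
There is a constant $A$, depending only on $d$ and $s$, such that every estimator $\check\lambda$ based on $n$ independent copies of $T_w$ satisfies
\[
\liminf_{n\to\infty}\sup_{\cP_\rho}\Pr\{|\check\lambda-\lambda(w)|>(\log n)^{-A}\}\ge1/2.
\]
This remains true if the supremum is restricted to laws for which $p=p^0$ in (A1).
\end{theorem}

\begin{proof}
We move the point at which the limit set touches the face $z_1=1$. This changes $\lambda(w)$ through the marginal standardisation. We hide the change by matching moments, a device used for lower bounds by \citet{LNS99}.

Relabel the coordinates so that $\mu_1,\mu_2>0$ and $0<w_1\le w_2$. Let $R=(N^\top\Omega N)^{1/2}$ and $Y=1-N_1/R$. These variables are independent, and $R^2$ is $\chi^2_d$. Near zero, the density of $Y$ is $y^{\beta-1}$ times a smooth positive function, where $\beta=(d-1)/2$. The cap $\{Y\le y_0\}$ shrinks to the direction $\Sigma e_1$ as $y_0\to0$. Fix $y_0\le1/8$ so small that the image of the cap lies inside $\cK$ and avoids the direction of $z_g(w)$, and so that $N_1/N_2$ is bounded below on the cap by a constant greater than one.

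\emph{Step 1: matching moments.}
Let $K=\lceil20\log_2n\rceil$ and $\eps=K^{-A_0}$, where $A_0\ge3$ is chosen below. We construct an increasing map $\Theta$ on $[0,2]$ with the following properties: $\Theta(0)=\eps$; $\Theta$ is the identity on $[y_0,2]$ and tends to the identity in $C^{s+1}$; and $\Theta(Y)$ has the same first $K$ moments as $Y$.

Let $Y_0=Y+\eps k(Y)$, where $k$ is smooth, equals one near zero and vanishes on $[y_0/2,2]$. Let $\omega(y)=(y-\eps)^{\beta-1}(y_0-y)^{s+2}$ on $(\eps,y_0)$. There is a unique polynomial $\pi_0$ of degree at most $K$ such that
\[
\int\pi\,\pi_0\,\omega=\mathbb E\{\pi(Y)-\pi(Y_0)\}
\]
for all polynomials $\pi$ of degree at most $K$. Write $\|\cdot\|$ for the supremum norm on $[0,y_0]$. Markov's inequality for polynomials gives $\|\pi'\|\le CK^2\|\pi\|$. So the right-hand side is at most $C\eps K^2\|\pi\|$, and $|\pi|\ge\|\pi\|/2$ on an interval of length of order $K^{-2}$. The latter implies $\int\pi^2\omega\ge K^{-C}\|\pi\|^2$ for large $n$.

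Taking $\pi=\pi_0$ and using Markov's inequality again, we get $\|\pi_0\|_{C^{s+1}}\le\eps K^{C'}$, with $C'$ depending only on $d$ and $s$. Put $A_0=C'+3$. Adding $\pi_0\omega$ to the density of $Y_0$ then gives a probability density with the required moments. On $(\eps,y_0]$, it equals $(y-\eps)^{\beta-1}$ times a function that converges in $C^{s+1}$ to the smooth factor in the density of $Y$.

Let $\Theta$ be the increasing map that carries the law of $Y$ to this law. The $1/\beta$th powers of the two distribution functions are $C^{s+1}$ diffeomorphisms on $[0,y_0]$ and $[\eps,y_0]$, and they are close in $C^{s+1}$. So $\Theta$ tends to the identity in this norm. It joins the identity smoothly at $y_0$, where the distribution functions agree and the densities agree to order $s+1$.

\emph{Step 2: the alternative law.}
Put $\tilde N_1=R\{1-\Theta(Y)\}$, and let $\tilde P$ be the law of
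\[
\tilde Z=\left(\frac{\tilde N_1|\tilde N_1|}{2(1-\eps)^2},\,Z_2,\dots,Z_d\right).
\]
The map $Z\mapsto\tilde Z$ is homogeneous of order one, and on $\cK\cap\Delta$ it tends to the identity in $C^{s+1}$. So on $\cK$ the density of $\tilde Z$ is $e^{-\tilde g}$ times a function that is homogeneous of order $-d/2$. Both this function and $\tilde g$ converge in $\|\cdot\|_s$ to their Gaussian counterparts.

The largest value of $\tilde N_1/R$ is $1-\eps$, so $\kappa_{\tilde g}(e_j)=1$ for all $j$, and $\tilde g\in\cG$. Condition (A2) follows from Proposition \ref{prop:gauss} applied to a slightly smaller cone. Thus $\tilde P\in\cP_\rho$ for all $\rho$, with no remainder. The point $z=z_g(w)$ lies outside the cap, and $\partial_1g(z)>0$ because $\mu_1>0$. Hence, for some $c>0$,
\[
\tilde\lambda(w)\le\tilde g(z)=g\{(1-\eps)^2z_1,z_2,\dots,z_d\}\le\lambda(w)-c\eps.
\]

\emph{Step 3: the min-projections.}
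Given $Y=y<1$, the density of $N_1$ at $x>0$ is proportional to
\[
x^{d-1}(1-y)^{-d}\exp[-x^2/\{2(1-y)^2\}].
\]
This is holomorphic in $y$ on the complex disc $|y|\le1/4$, and bounded there uniformly in $x$. On $[0,y_0]$, it therefore differs from its Taylor polynomial of degree $K$ by $O(2^{-K})$. As the moments match, the densities of $N_1$ and $\tilde N_1$ differ uniformly by $O(n^{-20})$. They are equal on the negative half-line.

Let $\vartheta$ be the increasing map that makes $\vartheta(\tilde N_1)$ standard normal, and let $x_n=3(\log n)^{1/2}$. Then $\vartheta$ is the identity on $(-\infty,0]$, and $\vartheta'=1+O(n^{-10})$ on $[0,x_n]$. Also $\Pr(R>x_n)=O(n^{-4})$. A change of variables shows that $N^*=(\vartheta(N_1),N_2,\dots,N_d)$ is within total variation distance $O(n^{-4})$ of $N$.

Write the min-projection as a function $T(N)$ of the normal scores. Under $\tilde P$, it is $T(\vartheta(\tilde N_1),N_2,\dots,N_d)$. We claim that this equals $T(N^*)$ when $R\le x_n$. Off the cap this is clear, because $\tilde N_1=N_1$. On the cap, both $\vartheta(\tilde N_1)$ and $\vartheta(N_1)$ exceed $N_2$. Since $w_1\le w_2$, the first coordinate then does not affect the minimum.

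The laws of $T_w$ under $P$ and $\tilde P$ are thus within total variation distance $O(n^{-4})$, and those of the samples are within $O(n^{-3})$. The result follows with $A=A_0+1$.
\end{proof}

For $d=2$ and $w=(1/2,1/2)$, Theorem \ref{thm:point} applies to every estimator of $\eta$ based on $\min(X_1,X_2)$, whatever threshold selection or bias correction it uses. Theorem \ref{thm:main} estimates $\eta$ at a polynomial rate over the same class, using only the ranks.

\section{Discussion}\label{sec:disc}

We have shown that global estimation of the ADF can replace a logarithmic rate by a polynomial one. The gain comes from modelling the joint density and letting the data determine the marginal scale on which its tail is simple. This gives theoretical support to the finding of \citet{MWE23} that methods based on the limit set tend to have less bias. It also suggests fitting the marginal transformations together with the gauge function. Our results do not give rates for the particular global estimators in that paper, and Theorem \ref{thm:point} concerns min-projections formed with the true margins.

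The model has restrictions. The frontier must lie inside the open orthant. For $d=2$, this corresponds to positive slope parameters in the conditional extremes model of \citet{HT04}. It excludes independence, negative correlation and the inverted logistic copula, while smoothness of the gauge function excludes asymptotic dependence. Extending Proposition \ref{prop:cont} to frontiers that reach the boundary of the orthant is the most useful next step. We have also assumed independent observations. Return curves on the original scale would require, in addition, an extrapolation of each margin.

For finite $s$, there remains a gap between $\theta_\rho$ and the upper limit $\rho/(2\rho+1)$, and we do not claim that either is the exact exponent. The constants obtained from Lemma \ref{lem:bautin} are not explicit. Finally, our estimator is defined by an infinite-dimensional feasibility problem, for which we give no algorithm. Proposition \ref{prop:cont} applies, however, to any fitted law in $\cP_\rho$ that is compatible with the ranks, so a practical method that produces such a fit would have the same guarantees.

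\end{document}
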